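# Kähler Manifolds with the Topology of a Hyper-Kähler Manifold

Claude

*Autonomous unpublished manuscript*

### Introduction

Suppose that a compact Kähler surface $M$ has the oriented homotopy type of a K3 surface. Its Euler characteristic and signature force
$$c_1^{\,2}=0,\qquad \chi(\mathcal O_M)=2 .$$
They do not force $c_1=0$. Kodaira [15] showed that $M$ is either a K3 surface or a properly elliptic surface, and that both cases occur.

This article concerns the same question in higher dimensions. Salamon [22] found a linear constraint on the Betti numbers of a compact hyper-Kähler manifold, which shows that many manifolds carry no hyper-Kähler metric. We ask the opposite question: if a topological manifold does carry one, what other Kähler structures can it have?

For the Hilbert scheme $S^{[n]}$ of a K3 surface we obtain a numerical analogue of Kodaira's theorem. Every Kähler manifold homeomorphic to $S^{[n]}$ satisfies
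$$c_1^{\,n+1}=0,\qquad \chi(\mathcal O_M)=n+1 .$$
Hence it is hyper-Kähler if it is Kähler–Einstein, or projective with Picard number one. We also prove a converse to Fujiki's relation: on an arbitrary compact Kähler manifold, that relation produces hyper-Kähler metrics off a canonical divisor. Finally, we construct manifolds with $c_1\neq0$ that have the rational cohomology ring and all the Betti, Hodge and Chern numbers of a generalized Kummer variety.

These results fall short of the natural goal, which is to show that every Kähler manifold homeomorphic to $S^{[n]}$, $n\ge2$, is hyper-Kähler. The case $c_1^{\,n}\ne0=c_1^{\,n+1}$ remains open.

Our model is the characterization of projective space by Hirzebruch and Kodaira [10], completed by Yau [24] and extended by Libgober and Wood [16]. The topological characterizations of $S^{[2]}$ in [21, 5, 9] assume from the start that the manifold is hyper-Kähler. Some special argument is needed to remove that assumption, since diffeomorphic manifolds can have Kähler–Einstein metrics with scalar curvatures of opposite signs [4].

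### 1. Background and main results

Throughout, $X$ is a compact irreducible hyper-Kähler manifold of complex dimension $2n\ge4$. Its Beauville–Bogomolov form $q$ has signature $(3,b_2-3)$, and Fujiki's relation [8] reads
$$\int\alpha^{2n}=c\,q(\alpha)^n,\qquad \alpha\in H^2,\quad c>0 .\tag{1}$$
We use two further facts.

(a) If $\alpha\in H^2(X,\mathbb R)$ is non-zero then $\alpha^n\neq0$. If $q(\alpha)=0$ then $\alpha^{n+1}=0$ [23].

(b) The integral of $\alpha^j$ against a monomial in the Chern classes is a constant multiple of $q(\alpha)^{j/2}$, and is zero for odd $j$ [8, 12]. In particular,
$$\int_X e^{\alpha}\hat A(X)=R(q(\alpha))\tag{2}$$
for a polynomial $R$ of degree $n$ with $R(0)=n+1$. Jiang [13] proved that all its coefficients are positive.

A compact Kähler manifold $M$ of dimension $2n$ will be said to be of *Fujiki type* if (1) holds on $M$ for a quadratic form $q$ of signature $(3,b_2-3)$ that is positive on Kähler classes. Nothing is assumed about the canonical class $K=-c_1(M)$. We shall see that $H^{2,0}(M)$ is then spanned by a form $\sigma$ with $\sigma^n\not\equiv0$. We write $D\in|K|$ for the divisor of $\sigma^n$.

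**Theorem 1.** *Let $M$ be a compact Kähler manifold homeomorphic to $X$. Suppose that $b_2$ is odd or, more generally, that $M$ is of Fujiki type for the form $q$ of $X$. Then $q(K)\ge0$ and*
$$\chi(\mathcal O_M)=R\big(\tfrac14q(K)\big).$$
*Exactly one of the following holds.*

*(i) $M$ is an irreducible hyper-Kähler manifold.*

*(ii) $c_1^{\,n}\ne0=c_1^{\,n+1}$, $\chi(\mathcal O_M)=n+1$, and the Kodaira dimension satisfies $0\le\kappa(M)\le n$.*

*(iii) $c_1^{\,2n}>0$ and $\chi(\mathcal O_M)>n+1$.*

Thus hyper-Kähler structures minimize the Todd genus among these Kähler structures. For Hilbert schemes we can exclude the third case.

**Theorem 2.** *A compact Kähler manifold $M$ homotopy equivalent to $S^{[n]}$, $n\geq2$, has the Hodge numbers of $S^{[n]}$. If $M$ is homeomorphic to $S^{[n]}$, then $c_1^{\,n+1}=0$ and $\kappa(M)\le n$.*

**Corollary.** *Let $M$ be a compact Kähler manifold homeomorphic to $S^{[n]}$, $n\ge2$. Suppose that $M$ has a Kähler–Einstein metric, or is projective with Picard number one. Then $M$ is hyper-Kähler. If $n=2$, it is a deformation of $S^{[2]}$.*

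Indeed, under either hypothesis $K$ is a real multiple of a Kähler class, so $q(K)=0$ implies $K=0$. The last assertion follows from the theorem of Debarre, Huybrechts, Macrì and Voisin [5] that a hyper-Kähler fourfold with the second cohomology and quartic intersection form of $S^{[2]}$ is a deformation of it.

The next result describes the metric geometry of $M$ when $D\neq0$. It needs no homeomorphism.

**Theorem 3.** *Let $M$ be of Fujiki type. Every Kähler class contains a closed positive $(1,1)$-form with bounded coefficients whose restriction to $M\setminus D$ is a smooth hyper-Kähler metric for which $\sigma$ is parallel.*

Our last result shows that the rational cohomology ring, even together with the numerical invariants of [22], cannot detect the vanishing of $c_1$.

**Theorem 4.** *Let $n+1$ be an odd prime, and let $X$ be the generalized Kummer variety of dimension $2n$ of a product of elliptic curves. There are projective manifolds $M_k$, $k\ge1$, of Kodaira dimension $n$, with the same Chern numbers as $X$, and ring isomorphisms*
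$$H^*(M_k,\mathbb Q)\cong H^*(X,\mathbb Q)$$
*preserving Hodge structures and fundamental classes.*

### 2. Proofs and generalizations

We first recover the Hodge structure on $H^2$ from the topology.

**Lemma.** *A compact Kähler manifold homotopy equivalent to $X$ is of Fujiki type for the form $q$ of $X$, provided that $b_2$ is odd. Any manifold of Fujiki type has $h^{2,0}=1$ and $\sigma^n\not\equiv0$, and*
$$\int_M\alpha\beta\,(\sigma\bar\sigma)^{n-1}=c'\,q(\alpha,\beta),\qquad\alpha,\beta\in H^{1,1},\tag{3}$$
*with $c'>0$.*

In either situation, (1) holds on $M$ up to the sign of $c$. Let $\omega$ be a Kähler class, so that $q(\omega)\ne0$. Expanding (1) at $\omega+t\alpha$ shows that $\alpha$ is primitive if and only if $q(\alpha,\omega)=0$. For such $\alpha$ it also gives
$$(2n-1)\int_M\alpha^2\omega^{2n-2}=\frac{q(\alpha)}{q(\omega)}\int_M\omega^{2n}.$$
By the Hodge–Riemann relations, $q/q(\omega)$ has positive index $2h^{2,0}+1$. If $q(\omega)<0$, this index is $b_2-3$, which is impossible when $b_2$ is odd. So $q(\omega)>0$, the sign of $c$ is positive, and $h^{2,0}=1$.

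The circle action defining the Hodge structure preserves $q^n$, and therefore preserves $q$. Hence $\sigma$ is isotropic and orthogonal to $H^{1,1}$. The Hodge–Riemann relations show that $q(\sigma,\bar\sigma)>0$ and that $q$ is Lorentzian on $H^{1,1}(M,\mathbb R)$. Expanding (1) at $\alpha+s\sigma+t\bar\sigma$ now gives $\int(\sigma\bar\sigma)^n>0$ and (3). This proves the lemma.

The form $(\sigma\bar\sigma)^{n-1}$ is non-negative on subvarieties of codimension two. So (3) implies
$$q(E,E')\ge0\tag{4}$$
for effective divisors without a common component. Also $q(E,\omega)>0$ for any non-zero effective divisor $E$, since this number is a positive multiple of $\int_E\omega^{2n-1}$.

The next step adapts the analysis of exceptional divisors on hyper-Kähler manifolds due to Boucksom [2] and Druel [6]. The degeneracy of $\sigma$ does no harm.

**Lemma.** *If $M$ is of Fujiki type and is spin, then $q(K,E)\ge0$ for every prime divisor $E$. In particular, $q(K)\ge0$.*

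Suppose that $q(K,E)<0$. Since $K$ is effective, (4) gives $q(E)<0$. Let $\nu:\tilde E\to E$ be a Kähler resolution, and set
$$\tau=\nu^*(\sigma\bar\sigma)^{n-1}.$$
This is a closed positive form of bidimension $(1,1)$. It is non-zero, because $\int_{\tilde E}\nu^*\omega\wedge\tau=c'q(E,\omega)>0$.

By adjunction,
$$K_{\tilde E}=\nu^*(K+E)-\Gamma+\Gamma',$$
where $\Gamma$ is effective and the components of $\Gamma'$ have images of dimension at most $2n-3$. The form $\tau$ vanishes on these components. Therefore
$$K_{\tilde E}\cdot\tau\ \le\ \nu^*(K+E)\cdot\tau\ =\ c'\,q(K+E,E)\ <\ 0.\tag{5}$$

The form $\nu^*\sigma^{n-1}$ is a non-zero section of $\Omega^{2n-2}_{\tilde E}=T_{\tilde E}\otimes K_{\tilde E}$. It defines a foliation $\mathcal F$ of rank one, with $K_{\tilde E}-K_{\mathcal F}$ effective. By (5), $K_{\mathcal F}\cdot\tau<0$, so $K_{\mathcal F}$ is not pseudo-effective. Brunella's theorem [3] states that such a foliation on a compact Kähler manifold is a foliation by rational curves.

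After blowing up $\tilde E$ further, we may suppose that the general leaf closure $C\cong\mathbb P^1$ is the general fibre of a holomorphic map. Inequality (5) still holds, and $K_{\tilde E}\cdot C=-2$. The closed form $\tau$ is annihilated by vectors tangent to the fibres. Over a dense open set it is therefore the pull-back of a non-negative form of top degree on the base. Fubini's theorem gives a constant $v>0$ such that
$$\gamma\cdot\tau=v\,(\gamma\cdot C),\qquad\gamma\in H^{1,1}(\tilde E).$$

By (3), the integers $K\cdot\nu_*C$ and $E\cdot\nu_*C$ are both negative. By (5), their sum is at least $-2$. Hence $K\cdot\nu_*C=-1$. This contradicts $K\equiv w_2=0$ mod 2, and proves the first assertion. Summing over the components of $D$ gives the second.

**Proof of Theorem 1.** The first lemma shows that $M$ is of Fujiki type. In particular, the homeomorphism preserves orientation. The class $w_2$ is a homotopy invariant, so $M$ is spin, and the second lemma gives $q(K)\ge0$.

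Rational Pontryagin classes are invariant under homeomorphism [20], so $\hat A(M)=\hat A(X)$. Riemann–Roch and (2) give
$$\chi(\mathcal O_M)=\int_Me^{-K/2}\hat A(M)=R\big(\tfrac14q(K)\big).$$

If $q(K)>0$, then (1) and Jiang's theorem yield (iii). If $K=0$ in real cohomology, then $D=0$ and $\sigma$ is symplectic. Since $M$ is simply connected and $h^{2,0}=1$, we obtain (i).

It remains to treat a non-zero isotropic $K$. All of (ii) follows from (a), the effectivity of $K$ and the formula just proved, except the bound $\kappa\le n$.

Write $|mK|=|P|+F$, with $F$ the fixed part. The second lemma makes $q(K,P)$ and $q(K,F)$ non-negative. Their sum is zero, so $q(K,P)=0$. The orthogonal complement of an isotropic vector in a Lorentzian space is negative semi-definite, so $q(P)\le0$. By (4), $q(P)=0$. It follows from (3) that $\sigma^{n-1}$ vanishes on the intersection of any two members of $|P|$ without a common component.

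Let $\varphi$ be the map defined by $|P|$, and suppose that its image has dimension at least two. Take a general point $x\in M\setminus D$, and let $V\subset T_x^*M$ be the image of $d\varphi_x^*$. Two general members of $|P|$ through $x$ have no common component, and their conormals form a general pair in $V$. A subspace of codimension two in a symplectic space is degenerate precisely when its annihilator is isotropic. So this pair is orthogonal for $\sigma^{-1}$. Thus $V$ is isotropic, and
$$\dim\varphi(M)=\dim V\le n .$$
This completes the proof.

**Proof of Theorem 2.** Let $X=S^{[n]}$, and identify the real cohomology rings of $M$ and $X$ with a single ring $A$. Since $b_2=23$, the first lemma applies. We need two results about $A$.

* The Lie algebra $\mathfrak g=\mathfrak{so}(A^2,q)$ acts on $A$ by derivations, extending its action on $A^2$. This action is determined by the graded ring, so $\mathfrak g$ is normalized by every graded automorphism. Moreover, $\mathfrak g$ contains the operator $h_X$ that acts on $H^{p,q}(X)$ as $i(p-q)$ [17, 23].
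* In each degree, the space $Q^k$ of indecomposable elements of $A$ is isomorphic to a $\mathfrak g$-submodule of $A^2\oplus\mathbb R$. This is Markman's description of the generators [18; 19, Lemma 4.8]. It is stated there for the monodromy group, whose Zariski closure has Lie algebra $\mathfrak g$.

The following separation of the Hodge operator into two commuting parts is modelled on the defect group of Floccari, Fu and Zhang [7].

Let $h$ be the real derivation acting on $H^{p,q}(M)$ as $i(p-q)$. On $A^2$ it generates the rotations of a positive 2-plane. Let $h_0\in\mathfrak g$ agree with $h$ on $A^2$. The oriented positive 2-planes form a single orbit of the identity component of $SO(3,20)$. So $h_0$ is conjugate to $h_X$ by a graded automorphism of $A$.

For $Y\in\mathfrak g$, the operators $[h,Y]$ and $[h_0,Y]$ lie in $\mathfrak g$ and agree on $A^2$. Hence they are equal, and
$$\delta=h-h_0$$
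commutes with $\mathfrak g$. In particular $h$ and $h_0$ commute, so $\delta$ is semisimple with purely imaginary eigenvalues.

Each $Q^k$ is a sum of pairwise non-isomorphic, absolutely irreducible real $\mathfrak g$-modules. The derivation $\delta$ acts on each summand by a real scalar, which must be zero. By semisimplicity, $\ker\delta$ surjects onto every $Q^k$. Since $\ker\delta$ is a subring, it is all of $A$.

Thus $h$ is conjugate to $h_X$, and the Hodge numbers agree. In particular, $\chi(\mathcal O_M)=n+1$. When $M$ is homeomorphic to $X$, this excludes case (iii) of Theorem 1 and completes the proof.

Combining the first part with the formula expressing $c_1c_{2n-1}$ in terms of Hodge numbers [16; 22, Theorem 2] gives the following.

**Corollary.** *A compact Kähler manifold homotopy equivalent to $S^{[n]}$ has $c_1c_{2n-1}=0$.*

**Proof of Theorem 3.** The method is the familiar one by which Yau's theorem yields the Khovanskii–Teissier inequalities. Here Fujiki's relation supplies the case of equality.

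Fix a Kähler class $a$. Rescale $\sigma$ so that $\rho=\operatorname{Re}\sigma$ satisfies $q(\rho)=q(a)$. By (1), $\int\rho^{2n}=\int a^{2n}$. The form $\rho^{2n}$ is a positive multiple of $\sigma^n\wedge\bar\sigma^n$, so it is the squared norm of a holomorphic section of $K$ times a smooth volume form.

Yau's theorem on degenerate Monge–Ampère equations [25] provides a closed positive $(1,1)$-form $\omega\in a$ with
$$\omega^{2n}=\rho^{2n}.$$
It has bounded coefficients and is smooth and Kähler on $M\setminus D$. Since the coefficients are bounded, integrals over $M\setminus D$ of polynomials in $\omega$ and $\rho$ compute the corresponding intersection numbers.

At a point of $M\setminus D$, put the skew form $\sigma$ in normal form with respect to $\omega$. The tangent space becomes an orthogonal sum of $n$ copies of $\mathbb H$. On the $j$th copy,
$$\omega=\omega_I,\qquad\sigma=\lambda_j(\omega_J+i\omega_K),\qquad\lambda_j>0 .$$
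Consequently,
$$(\omega+t\rho)^{2n}=\prod_{j=1}^n(1+t^2\lambda_j^2)\;\omega^{2n}.$$
The Monge–Ampère equation says that $\prod\lambda_j=1$. Therefore
$$\prod(1+\lambda_j^2)\ge2^n,$$
with equality only when every $\lambda_j$ equals 1.

On the other hand, $q(a+\rho)=2q(a)$, so (1) gives
$$\int(\omega+\rho)^{2n}=2^n\int\omega^{2n}.$$
Hence all the $\lambda_j$ equal 1 throughout $M\setminus D$. The closed forms $\omega$, $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$ are then the fundamental forms of an almost hyper-Hermitian structure. Such a structure is hyper-Kähler, by Hitchin's lemma [11, Lemma 6.8].

### 3. Examples and remarks

**Twisted Kummer varieties.** We now prove Theorem 4, by an algebraic variant of Kodaira's logarithmic transformation.

Let $p=n+1$, and let $E$ and $F$ be elliptic curves. Let $X\subset(E\times F)^{[p]}$ consist of the subschemes with sum zero [1]. Projection to $F$ defines a Lagrangian fibration
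$$f:X\longrightarrow B=|\,p\,[0]\,|\cong\mathbb P^n .$$
Set $\eta=f^*c_1(\mathcal O(1))$, so that $q(\eta)=0$. A subgroup $G\subset E$ of order $p$ acts on $X$ by translation and preserves each fibre. Let $\Sigma\subset B$ be the finite set of divisors supported at one point.

Suppose that $b=\sum m_i[y_i]$ lies outside $\Sigma$. Then every $m_i$ is less than $p$, so $G$ acts freely on $X_b$. The $m_i$ have greatest common divisor 1, so the group
$$T_b=\Big\{(a_i)\in\textstyle\prod E:\ \sum m_ia_i=0\Big\}$$
is connected. It acts on $X_b$ by translating the parts of a subscheme over the different $y_i$ separately, and it contains $G$ diagonally. Hence $G$ acts trivially on $H^*(X_b)$.

Choose a general hypersurface of degree $pk$ in $B$. It misses $\Sigma$, and it has smooth inverse image in $X$ by Bertini's theorem. Let $B'\to B$ be the cyclic cover of degree $p$ branched along it, and identify its Galois group with $G$. Then
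$$Y=X\times_BB'$$
is smooth and carries an action of $G\times G$.

Non-trivial elements of the first factor have fixed points only over $\Sigma$. Those of the second have fixed points only over the branch locus. So the diagonal acts freely, and
$$M_k=Y/G_{\rm diag}$$
is a projective manifold. Since $K_Y=(p-1)k\,\eta$, its Kodaira dimension is $n$.

Both $X$ and $M_k$ are Galois covers of $Z=X/G$ with group $G$. Let $N$ be a union of small balls around the points of $\Sigma$. The cover $B'$ is trivial over $N$, so $X$ and $M_k$ are isomorphic as $G$-covers over $N$.

Over a point $b\notin\Sigma$, the reduced fibre of $M_k$ is either $X_b$ or $X_b/G$. In both cases $G$ acts trivially on its cohomology. Let a prime denote the part of a rational representation on which $G$ has no invariants. The Leray spectral sequence gives
$$H^*(X,\mathbb Q)\cong H^*(Z,\mathbb Q)\oplus H_c^*(f^{-1}N,\mathbb Q)'\cong H^*(M_k,\mathbb Q).$$

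This is a ring isomorphism. Products involving the second summand are computed in $H_c^*(f^{-1}N)$. Their invariant parts then map to $H^*(Z)$ through $H^*_c(f^{-1}N/G)$, in the same way on both sides.

The isomorphism preserves Hodge structures, because restriction identifies the second summand with $\bigoplus_{b\in\Sigma}H^*(X_b,\mathbb Q)'$. It preserves fundamental classes, because both covers have degree $p$.

Finally, $Y$ is a divisor of class $pk\eta$ in the total space of $f^*\mathcal O(k)$, and $Y\to M_k$ is étale. Under our identification, therefore,
$$c(M_k)=c(X)\,\frac{1+k\eta}{1+pk\eta}.$$
In any Chern number, the terms containing a positive power of $\eta$ vanish by (b). So $M_k$ and $X$ have the same Chern numbers, and Theorem 4 is proved.

These manifolds satisfy Salamon's constraint and have the numerical properties listed in case (ii) of Theorem 1. They are not homeomorphic to $X$, since they are not simply connected. Their Pontryagin classes also record the twist:
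$$p_1(M_k)=p_1(X)-(p^2-1)\,k^2\eta^2 .$$

**Other manifolds of Fujiki type.** Relation (1) alone permits either sign of $q(K)$.

Let $L$ be ample on $X$, and let $M$ be the double cover branched along a smooth member of $|2L|$. The complement of the branch locus is affine, so the anti-invariant cohomology lies in degree $2n>2$. Thus $M$ is of Fujiki type, with $K=L$ and $q(K)>0$.

For the opposite sign, take a generalized Kummer fourfold. The involution induced by $-1$ acts trivially on $H^2$ and fixes a K3 surface. Let $M$ be the blow-up along that surface. Its quotient is the symplectic orbifold with $b_2=8$ studied by Kapfer and Menet [14], which satisfies Fujiki's relation. So $M$ is of Fujiki type, and $K$ is the exceptional divisor, with $q(K)<0$. This shows that the spin hypothesis in Section 2 is necessary.

Here $(b_2,b_3,b_4)=(8,8,130)$, and Salamon's expression takes the value
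$$46+10b_2-b_3-b_4=-12 .$$
By Theorem 3, the complement of the exceptional divisor is nevertheless hyper-Kähler. The failure of the constraint is therefore concentrated along $D$.

**The remaining case.** If $M$ is homeomorphic to $S^{[n]}$ and is not hyper-Kähler, then its canonical divisor is effective, non-zero and isotropic. We do not know whether this can happen for $n\ge2$. The examples above suggest that an argument excluding it must use the Pontryagin classes or the fundamental group, and not only the rational cohomology ring and the Chern numbers.
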